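\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Claim,sibling=thm]{claim}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Fact,sibling=thm]{fact}
\declaretheorem[name=Observation,sibling=thm]{obs}
\declaretheorem[name=Definition,sibling=thm,style=definition]{definition}
\declaretheorem[name=Example,sibling=thm,style=definition]{exm}
\newenvironment{wrapper}{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]}{\end{mdframed}}

\newcommand{\E}{\mathbb{E}}
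\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\allowdisplaybreaks

\title{Philosopher Inequalities for Reusable Resources:\\ Beyond Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bayesian online matching with reusable resources. Requests arrive with known, time-varying probabilities. Assigning a request to an idle resource earns an edge-dependent reward, and the resource comes back after a random duration. For resources of unit capacity, the best previous polynomial-time guarantee against the optimal online policy was $1/2$. The strongest known guarantees for non-reusable resources rest on negative dependence between availabilities, a property that is lost when resources return.

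We give a polynomial-time $0.645$-approximation to the optimal online policy for Bernoulli arrivals and arbitrary duration distributions. This exceeds both $1/2$ and the $1-1/e$ limit of independent rounding. The main tool is a martingale argument showing that, although our rounding may make two resources perfectly correlated, it at most doubles the variance of any weighted count of available resources. We also obtain a ratio of $0.66$ for memoryless durations and in the Poisson limit. With no restriction on the type distributions or on the durations, the ratio is $0.544$.
\end{abstract}

\section{Introduction}

Bayesian online matching has traditionally been measured against a prophet who knows the future. Under this benchmark no policy can guarantee more than $1/2$, even with one offline node \cite{KS78}. Papadimitriou, Pollner, Saberi, and Wajc \cite{PPSW21} proposed comparing efficient policies with the optimal \emph{online} policy instead. They proved that it is PSPACE-hard to approximate this benchmark within some constant, and that a $0.51$-approximation is possible. Such guarantees are now called \emph{philosopher inequalities}. A sequence of papers raised the ratio to $0.526$ \cite{SW21}, $1-1/e$ \cite{BDM22}, $0.652$ \cite{NSW23}, and $0.678$ \cite{BDPSW25}.

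In all of these results an offline node is used once. In many markets, however, supply is lent and then recovered: a rented vehicle is brought back, a server finishes its job, a volunteer becomes available again. Dickerson, Sankararaman, Srinivasan, and Xu \cite{DSSX21} gave a $1/2$-competitive algorithm for Bayesian matching with such \emph{reusable} resources. Rusmevichientong, Sumida, and Topaloglu \cite{RST20} obtained half of the optimal dynamic program in a related assortment model. Later work treats network constraints and large inventories \cite{BM22,FNS22,ANN26}. To our knowledge, no ratio above $1/2$ has been established for matching with heterogeneous resources of unit capacity, against either benchmark.

There is a concrete obstacle. The analyses of \cite{BDM22,NSW23,BDPSW25} show that offline nodes are negatively dependent in a suitable sense, so that a request seldom finds all of its neighbors gone. Their proofs use the fact that a matched node stays matched. With reuse, taking a short job now can make a resource \emph{more} likely to be idle later, because it misses a long job in the meantime. Two requests suffice to make two resources perfectly positively correlated (Example~\ref{ex:positive}).

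This paper shows that one can pass $1/2$, and then $1-1/e$, in spite of these correlations.

\paragraph{Problem formulation: Bayesian matching with reusable resources.}
There are $n$ resources, all initially idle, and $T$ rounds. Round $t$ has a nonempty set $J_t$ of request types, and these sets are disjoint. Independently of other rounds, a request of type $j\in J_t$ arrives with probability $p_j>0$, and with probability $1-\sum_{j\in J_t}p_j\ge 0$ nothing arrives. The policy sees the type and immediately either declines the request or matches it to an idle resource $i$. A match earns $r_{i,j}\ge0$ and draws a fresh independent duration $D\in\{1,2,\dots\}\cup\{\infty\}$. The resource is then idle again from round $t+D$. The law of $D$ may depend on both $i$ and $j$, and is given by the numbers $G_{i,j}(k):=\Pr[D>k]$ for $k\le T$.

We write $\opton$ for the largest expected reward of an online policy with unlimited computation. A policy is a \emph{$\rho$-approximation} if its expected reward is at least $\rho\cdot\opton$ on every instance. Our policies learn a duration only when the resource returns. The guarantees hold even if the benchmark learns it right after the match.

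Arrivals are \emph{Bernoulli} if $|J_t|=1$ for all $t$. This is the basic model of \cite{PPSW21,BDPSW25}, whose problem is the case $D=\infty$, so their hardness results apply here.

\subsection{Our Results}

Our main theorem places no restriction on rewards, arrival probabilities, or durations.

\begin{wrapper}
\begin{restatable}{thm}{mainthm}\label{thm:main}
Bayesian matching with reusable resources and Bernoulli arrivals admits a polynomial-time $0.645$-approximation to the optimal online policy.
\end{restatable}
\end{wrapper}

The value $1-1/e\approx0.632$ is a natural barrier for this problem. It is the limit of independent rounding (Example~\ref{ex:independent}), and exceeding it becomes NP-hard if a match may also relocate the resource (Appendix~\ref{app:ext}). Theorem~\ref{thm:main} is informative even without randomness. In that case the problem is weighted interval scheduling on unrelated machines, and we improve on the $1-1/e$ ratio that follows from \cite{FGMS11} (Corollary~\ref{cor:interval}).

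We also treat rounds with many types. Two standard settings allow a better constant.

\begin{restatable}{thm}{specialthm}\label{thm:special}
With any number of types per round, there is a polynomial-time
\begin{enumerate}
\item[(a)] $0.66\,(1-\delta)$-approximation if $\sum_{j\in J_t}p_j\le\delta$ in every round $t$, for arbitrary durations;
\item[(b)] $0.66$-approximation if durations are memoryless, that is, $G_{i,j}(k)=(1-\mu_i)^k$ for some $\mu_i\in[0,1]$, for arbitrary arrival probabilities.
\end{enumerate}
\end{restatable}

For small $\delta$, part (a) is the usual discrete-time model of time-varying Poisson demand. When neither types nor durations are restricted, we do not reach $1-1/e$, but we still exceed $1/2$.

\begin{thm}\label{thm:general}
Bayesian matching with reusable resources admits a polynomial-time $\frac{209}{384}$-approximation, where $\frac{209}{384}>0.544$.
\end{thm}

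\subsection{Our Techniques}

\paragraph{Faithful rounding.}
We solve a linear program whose variable $z_{i,j}$ is the probability of assigning a type-$j$ request to resource $i$. We round it so that each resource, viewed alone, follows a prescribed Markov chain. This requires occasionally blocking a resource for an imaginary job, which extends the discarding device of \cite{BDPSW25}. The remaining freedom lies in how the chains are coupled. Making them independent, as in the $1-1/e$ argument of \cite{BDPSW25}, earns more than a $1-1/e$ fraction on every edge whose value $z_{i,j}$ is bounded away from zero.

\paragraph{Slack for small edges.}
For small edges we couple the chains so that resources avoid competing for the same request. A request is then served with probability $\E[\min(1,S)]$, where $S$ is a weighted count of its available neighbors. We also scale the LP solution by $4/5$, which leaves each resource available with probability at least $1/5$ at all times. The weight of a small edge in $S$ is therefore small, and $S$ would be concentrated if the resources were independent.

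\paragraph{Key technical component.}
They are not independent, and their covariances can have either sign. We bound the covariance matrix as a whole. Under faithful rounding, the conditional probability that a resource is available at a future time depends only on its own state. So $S$ is the endpoint of a sum of martingales, one for each resource. In any one round their increments interact only through the identity of the single resource that receives the request. This increases the variance by a factor of at most $2$, and the factor does \emph{not} compound over time. Capping the proposal probabilities at $1/3$ lowers it to $3/2$. A second-moment bound then shows that the coupled algorithm is strong exactly where the independent one is weak, and a random choice between the two gives Theorem~\ref{thm:main}.

\subsection{Further related work}

\paragraph{Rounding against the online optimum.}
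Scaling an LP solution to pass $1-1/e$ appears in \cite{NSW23,BDPSW25}. The quantity $\E[\min(1,S)]$ is central to \cite{BDPSW25}, where it is bounded, in one case through the variance, under negative dependence. Braun, Kesselheim, Pollner, and Saberi \cite{BKPS24} face positive correlation in capacitated allocation. They control it pair by pair and obtain a ratio of $0.5115$. For stationary matching with departures, AmaniHamedani, Aouad, Pollner, and Saberi \cite{AAPS24} bound $\E[\min(1,S)]$ by passing to independent Markov chains and then to Poisson variables in the convex order. Section~\ref{sec:special} uses that two-step technique. Combining rounding schemes that suit different fractional solutions is also how Feige and Vondr\'ak \cite{FV10} pass $1-1/e$ for offline allocation.

\paragraph{Reusable resources without priors.}
With adversarial requests and resource-dependent rewards and durations, greedy is $1/2$-competitive \cite{GGISUW22}, and $1-1/e$ is attainable for large inventories \cite{GIU25}. Unit capacities are studied in \cite{DFNS22,BTW26,Che26}; the last of these reaches $1-1/e$ for a common deterministic duration. Those models exclude edge-dependent rewards and durations, for which no constant ratio is possible without a prior.

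\section{Faithful Rounding of an LP Relaxation}\label{sec:rounding}

\subsection{The LP Relaxation}

We use the reusable analogue of the relaxation in \cite{TT22,PPSW21}. The variable $y_{i,t}$ stands for the probability that resource $i$ is idle in round $t$.
\begin{align}
\max\quad & \sum_{i,j} p_j\, r_{i,j}\, z_{i,j} \tag{LP$_{\mathrm{on}}$}\label{LP}\\
\text{s.t.}\quad & y_{i,t}=1-\sum_{s<t}\sum_{j\in J_s}p_j\,z_{i,j}\,G_{i,j}(t-s) && \forall i,t, \label{eq:flow}\\
& 0\le z_{i,j}\le y_{i,t} && \forall i,t,\ \forall j\in J_t, \label{eq:online}\\
& \textstyle\sum_i z_{i,j}\le 1 && \forall j. \label{eq:request}
\end{align}

\begin{claim}\label{clm:lp}
The optimal value of \eqref{LP} is at least $\opton$.
\end{claim}
\begin{proof}
Given an online policy, let $z_{i,j}$ be the probability that it matches $i$ to $j$, conditional on the arrival of $j$. The objective is its expected reward, and \eqref{eq:request} is clear. Resource $i$ is busy in round $t$ exactly when it was matched in some round $s<t$ with duration greater than $t-s$. At most one such match exists, so \eqref{eq:flow} gives the probability that $i$ is idle. Being idle in round $t$ is independent of the arrival in that round, which gives \eqref{eq:online}.
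\end{proof}

Fix an optimal solution $(z,y)$ from now on. For $\theta>0$, let $H_j(\theta):=\{i: r_{i,j}\ge\theta\}$. Integrating over $\theta$ gives the following observation.

\begin{obs}\label{obs:integrate}
Let $\varphi$ be a real function. Suppose that for all $j$ and $\theta>0$, an arriving request of type $j$ is matched into $H_j(\theta)$ with probability at least $\sum_{i\in H_j(\theta)}z_{i,j}\,\varphi(z_{i,j})$. Then the expected reward is at least $\sum_{i,j}p_j\,r_{i,j}\,z_{i,j}\,\varphi(z_{i,j})$.
\end{obs}

In such sums, terms with $z_{i,j}=0$ are omitted.

\subsection{Bookings and Faithful Policies}

Our policies \emph{book} resources. A booking of $i$ for type $j$ is either a real match or a \emph{dummy}. For a dummy, the policy samples a duration from $G_{i,j}$ and leaves the resource unused for that long. A resource is \emph{free} if no earlier booking covers the current round. Only free resources are booked, at most once per round. Free resources are idle, so every match is feasible. Let $Y_{i,t}$ indicate that $i$ is free at the start of round $t$.

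A policy is specified by a scale $\alpha\in(0,1]$ and \emph{targets} $0\le b_{i,j}\le\alpha z_{i,j}$. These determine
\[
q_{i,t}:=1-\sum_{s<t}\sum_{j\in J_s}p_j\,b_{i,j}\,G_{i,j}(t-s),
\qquad
w_{i,j}:=\frac{b_{i,j}}{q_{i,t}}\quad (j\in J_t),
\]
with $0/0:=0$. By \eqref{eq:flow} and \eqref{eq:online}, for $j\in J_t$ we have
\begin{equation}\label{eq:slack}
q_{i,t}\ \ge\ 1-\alpha(1-y_{i,t})\ \ge\ \ell(z_{i,j}),
\qquad\text{where } \ell(z):=1-\alpha+\alpha z .
\end{equation}
In particular, the \emph{proposal probabilities} $w_{i,j}$ lie in $[0,1]$.

Let $\cF_t$ contain all the randomness of rounds before $t$, including durations that the policy has not yet observed.

\begin{definition}\label{def:faithful}
A policy is \emph{faithful} if, conditional on $\cF_t$, each free resource $i$ is booked for each $j\in J_t$ with probability exactly $p_jw_{i,j}$. Given the bookings of a round, their durations are drawn independently.
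\end{definition}

Define the \emph{state} $R_{i,t}\in\{t,\dots,T+1\}$ to be the first round from $t$ onward that is not covered by a booking of $i$ made before $t$, capped at $T+1$. Thus $Y_{i,t}=\one[R_{i,t}=t]$.

\begin{lemma}\label{lem:faithful}
Under a faithful policy, the conditional law of $R_{i,t+1}$ given $\cF_t$ depends only on $R_{i,t}$, and $\E[Y_{i,t}]=q_{i,t}$. If in every round the bookings of different resources are independent given $\cF_t$, then $Y_{1,t},\dots,Y_{n,t}$ are independent for each $t$.
\end{lemma}
\begin{proof}
If $R_{i,t}>t$, then $R_{i,t+1}=R_{i,t}$. Otherwise the law of $R_{i,t+1}$ is determined by the constants $p_jw_{i,j}$ and $G_{i,j}$. This is the first assertion.

Suppose that $\E[Y_{i,s}]=q_{i,s}$ for all $s<t$. Then $i$ is booked for $j\in J_s$ with probability $q_{i,s}p_jw_{i,j}=p_jb_{i,j}$. At most one earlier booking covers round $t$, so $\E[Y_{i,t}]=q_{i,t}$.

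Under the last hypothesis, the vector $(R_{i,t})_i$ starts deterministically and evolves by a product of transition kernels. Its coordinates therefore remain independent.
\end{proof}

\subsection{A $(1-1/e)$-Approximation via Independent Resources}

For Bernoulli arrivals, the independent-proposal algorithm of \cite{BDPSW25} carries over once discards are replaced by dummy bookings.

\begin{algorithm}[H]
\caption{Independent Booking (Bernoulli arrivals; $\alpha=1$ and $b=z$)}\label{alg:ind}
\begin{algorithmic}[1]
\For{each round $t$, where $J_t=\{j\}$}
\State Each free resource $i$ proposes independently with probability $w_{i,j}$
\State Let $i^*$ be a proposer of largest reward $r_{i,j}$, if there is one
\State If the request arrives, match it to $i^*$
\State Give every other proposer a dummy booking, independently with probability $p_j$
\EndFor
\end{algorithmic}
\end{algorithm}

We will need its guarantee edge by edge.

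\begin{prop}\label{prop:ind}
Algorithm~\ref{alg:ind} has expected reward at least $\sum_{i,j}p_j\,r_{i,j}\,z_{i,j}\,A(z_{i,j})$, where
\[
A(z):=1-\frac1e+\frac{z}{2e}.
\]
\end{prop}
\begin{proof}
Given the set of proposers, each of them is booked according to its own independent coin of bias $p_j$. For $i^*$, that coin is the arrival. Hence the policy is faithful and its bookings are independent given $\cF_t$. By Lemma~\ref{lem:faithful}, the resources propose independently, with unconditional probabilities $q_{i,t}w_{i,j}=z_{i,j}$.

For $0<z<1$, the inequality $k+1\le k2^k$ gives
\[
\frac{\ln(1-z)}{z}=-1-\sum_{k\ge1}\frac{z^k}{k+1}\le-1-\sum_{k\ge1}\frac{z^k}{k2^k}=\ln\bigl(1-A(z)\bigr).
\]
So $1-z\le(1-A(z))^z$, and this also holds at $z=0$ and $z=1$. Let $H=H_j(\theta)$. By \eqref{eq:request} and the weighted AM--GM inequality, with the leftover weight placed on the number $1$,
\[
\Pr[\text{nobody in $H$ proposes}]\le\prod_{i\in H}\bigl(1-A(z_{i,j})\bigr)^{z_{i,j}}\le1-\sum_{i\in H}z_{i,j}A(z_{i,j}).
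\]
Now apply Observation~\ref{obs:integrate}.
\end{proof}

\section{Improved Approximation Ratio}\label{sec:main}

We now turn to the main theorem.

\mainthm*

Proposition~\ref{prop:ind} falls short only when most of the LP reward lies on edges with small $z_{i,j}$. Section~\ref{sec:excl} presents an algorithm suited to those edges. Section~\ref{sec:analysis} analyzes it by means of a variance bound and derives Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:variance} proves the variance bound. The new algorithm and its analysis allow any number of types per round.

\subsection{Algorithm with Exclusive Bookings}\label{sec:excl}

For each type $j$, order the resources by decreasing $r_{i,j}$, breaking ties by index. Write $k\prec_j i$ if $k$ precedes $i$. In round $t$, we fill the unit capacity of each type $j\in J_t$ greedily with the proposal probabilities of the free resources:
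\begin{equation}\label{eq:m}
m_{i,j}:=\min\Bigl(1,\sum_{k\preceq_j i}w_{k,j}Y_{k,t}\Bigr)-\min\Bigl(1,\sum_{k\prec_j i}w_{k,j}Y_{k,t}\Bigr),
\qquad
m_i:=\sum_{j\in J_t}p_j\,m_{i,j}.
\end{equation}
These quantities are determined by $\cF_t$. They satisfy $0\le m_{i,j}\le w_{i,j}Y_{i,t}$, $\sum_im_{i,j}\le1$, and $\sum_im_i\le1$.

\begin{algorithm}[H]
\caption{Exclusive Booking (scale $\alpha$, targets $b$)}\label{alg:excl}
\begin{algorithmic}[1]
\For{each round $t$}
\State Compute $m_{i,j}$ and $m_i$ by \eqref{eq:m}
\State If type $j$ arrives, match it to at most one resource, choosing $i$ with probability $m_{i,j}$
\For{each free resource $i$ that was not matched, independently}
\State Make at most one dummy booking, choosing $j'\in J_t$ with probability $\frac{p_{j'}(w_{i,j'}-m_{i,j'})}{1-m_i}$ \label{line:dummy}
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Line~\ref{line:dummy} does not look at the type that actually arrived. Its probabilities sum to at most one because $\sum_jp_jw_{i,j}\le1$. A free resource $i$ is matched to $j$ with probability $p_jm_{i,j}$, and is given a dummy booking for $j$ with probability $p_j(w_{i,j}-m_{i,j})$. (If $m_i=1$, then $i$ is always matched and $m_{i,j}=w_{i,j}$ for all $j\in J_t$.) The algorithm is therefore faithful.

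For $j\in J_t$, define
\[
S_j(\theta):=\sum_{i\in H_j(\theta)}w_{i,j}Y_{i,t}.
\]
The set $H_j(\theta)$ is a prefix of the order $\prec_j$, so \eqref{eq:m} telescopes to give
\begin{equation}\label{eq:prefix}
\Pr[\text{$j$ is matched into $H_j(\theta)$}\mid\text{$j$ arrives}]=\E\bigl[\min(1,S_j(\theta))\bigr].
\end{equation}
This is the same prefix property that \cite{BDPSW25} obtains from pivotal sampling.

\subsection{Analysis via a Variance Bound}\label{sec:analysis}

The next lemma takes the place of negative dependence. Independent resources would satisfy it with $C=1$.

\begin{lemma}\label{lem:variance}
Suppose that $w_{i,j}\le\bar w$ for all $i,j$. Let $C:=1/(1-\bar w)$ if $\bar w\le1/2$, and $C:=2$ otherwise. Under Algorithm~\ref{alg:excl}, for every round $\tau$ and all real $c_1,\dots,c_n$,
\[
\Var\Bigl(\sum_ic_iY_{i,\tau}\Bigr)\le C\sum_ic_i^2\,q_{i,\tau}(1-q_{i,\tau}).
\]
\end{lemma}

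We postpone the proof and first convert the lemma into a guarantee for each edge.

\begin{prop}\label{prop:excl}
Run Algorithm~\ref{alg:excl} with targets $b_{i,j}=\beta(z_{i,j})\,z_{i,j}$, where $\beta$ takes values in $[0,\alpha]$. Let $C$ be as in Lemma~\ref{lem:variance}, and let $a\in[0,1)$. The expected reward is at least $\sum_{i,j}p_j\,r_{i,j}\,z_{i,j}\,B(z_{i,j})$, where
\[
B(z):=\beta(z)-\frac{C\,v(z)+(\beta(z)-a)^2}{4(1-a)},
\qquad
v(z):=z\,\beta(z)^2\,\frac{1-\ell(z)}{\ell(z)}.
\]
\end{prop}
\begin{proof}
Fix $j\in J_t$ and $\theta>0$. Abbreviate $S=S_j(\theta)$, $z_i=z_{i,j}$, and $\beta_i=\beta(z_i)$. All sums below are over $i\in H_j(\theta)$ with $z_i>0$, and $\sigma:=\sum z_i\le1$. Lemma~\ref{lem:faithful} gives $\E[S]=\sum z_i\beta_i$. By Lemma~\ref{lem:variance} and \eqref{eq:slack},
\[
\Var(S)\le C\sum z_i^2\beta_i^2\Bigl(\frac1{q_{i,t}}-1\Bigr)\le C\sum z_i\,v(z_i).
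\]

We use the quadratic bound behind Scarf's inequality \cite{Sca58}. For $c<1$ and real $s$, we have $(s-c)^2\ge4(s-1)(1-c)$, and hence
\[
\min(1,s)\ge s-\frac{(s-c)^2}{4(1-c)}.
\]
Take $c=a\sigma$, so that $1-c\ge1-a$. By Cauchy--Schwarz and $\sigma\le1$,
\[
(\E[S]-a\sigma)^2=\Bigl(\sum z_i(\beta_i-a)\Bigr)^2\le\sum z_i(\beta_i-a)^2.
\]
Combining these bounds,
\[
\E[\min(1,S)]\ge\E[S]-\frac{\Var(S)+(\E[S]-a\sigma)^2}{4(1-a)}\ge\sum z_iB(z_i).
\]
Equation~\eqref{eq:prefix} and Observation~\ref{obs:integrate} finish the proof.
\end{proof}

Uniform scaling already handles arbitrary type distributions.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\alpha=3/4$, $\beta\equiv3/4$, $\bar w=1$, and $a=1/3$. Since $(3z-1)^2\ge0$, we have $9z(1-z)\le1+3z$. Therefore
\[
v(z)=\frac{27}{16}\cdot\frac{z(1-z)}{1+3z}\le\frac3{16},
\qquad
B(z)\ge\frac34-\frac38\Bigl(\frac38+\frac{25}{144}\Bigr)=\frac{209}{384}.
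\]
Apply Proposition~\ref{prop:excl} and Claim~\ref{clm:lp}.
\end{proof}

For Bernoulli arrivals, Algorithm~\ref{alg:ind} takes care of the large edges. We can thus afford to reduce their targets in exchange for a smaller $C$. Set
\begin{equation}\label{eq:params}
\alpha=\frac45,\qquad
\beta(z)=\min\Bigl\{\frac45,\ \frac{\ell(z)}{3z}\Bigr\},\qquad
a=\frac12 .
\end{equation}
By \eqref{eq:slack}, every $w_{i,j}$ is at most $1/3$, so $C=3/2$. The following calculation is carried out in Appendix~\ref{app:calc}.

\begin{restatable}{claim}{calcclaim}\label{clm:calc}
With the parameters \eqref{eq:params} and $C=3/2$, we have $B(z)\ge0.736-1.288\,z$ for all $z\in(0,1]$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Before the first round, choose Algorithm~\ref{alg:ind} with probability $7/8$. Otherwise choose Algorithm~\ref{alg:excl} with the parameters \eqref{eq:params}. Both run in polynomial time once \eqref{LP} is solved.

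The linear function $A$ satisfies $A(z)\ge0.632+0.184\,z$ on $[0,1]$, as one checks at the two endpoints. Together with Claim~\ref{clm:calc}, this gives
\[
\frac78A(z)+\frac18B(z)\ge\frac{(4.424+1.288\,z)+(0.736-1.288\,z)}{8}=0.645 .
\]
By Propositions~\ref{prop:ind} and~\ref{prop:excl}, the expected reward is at least $0.645$ times the value of \eqref{LP}. Claim~\ref{clm:lp} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:variance}}\label{sec:variance}

Fix $\tau$ and $c_1,\dots,c_n$. We decompose the variance over rounds, compute the covariances created in one round, and compare them with the individual variances of that same round.

\medskip\noindent\emph{Step 1: One martingale per resource.}
For $t\le\tau$, let $M_{i,t}:=\E[Y_{i,\tau}\mid\cF_t]$. Then $M_{i,1}=q_{i,\tau}$ and $M_{i,\tau}=Y_{i,\tau}$. By Lemma~\ref{lem:faithful} and backward induction on $t$, the variable $M_{i,t}$ is a function of $R_{i,t}$ alone.

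Put $d_{i,t}:=c_i(M_{i,t+1}-M_{i,t})$. Martingale increments of different rounds are orthogonal, so
\begin{equation}\label{eq:orth}
\Var\Bigl(\sum_ic_iY_{i,\tau}\Bigr)=\sum_{t<\tau}\E\Bigl[\Bigl(\sum_id_{i,t}\Bigr)^2\Bigr],
\qquad
c_i^2\,q_{i,\tau}(1-q_{i,\tau})=\sum_{t<\tau}\E[d_{i,t}^2].
\end{equation}
It therefore suffices to prove, for each $t<\tau$, that
\begin{equation}\label{eq:oneround}
\E\Bigl[\Bigl(\sum_id_{i,t}\Bigr)^2\Bigm|\cF_t\Bigr]\le C\sum_i\E[d_{i,t}^2\mid\cF_t].
\end{equation}
For the rest of the proof, condition on $\cF_t$ and write $d_i$ for $d_{i,t}$. Each $d_i$ is now a function of $R_{i,t+1}$ and has mean zero.

\medskip\noindent\emph{Step 2: The covariances of one round.}
Let $I$ be the resource matched in round $t$, with $I=0$ if there is none. Then $\Pr[I=i]=m_i$. The dummy bookings use fresh independent randomness and ignore the real type. This has two consequences. First, the states $R_{1,t+1},\dots,R_{n,t+1}$ are independent given $I$. Second, the conditional law of $R_{i,t+1}$ depends on $I$ only through $\one[I=i]$.

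Since $d_i$ has mean zero, the second fact yields a real number $u_i$ with
\[
\E[d_i\mid I]=u_i\,(\one[I=i]-m_i).
\]
We take $u_i=0$ when $m_i\in\{0,1\}$. Jensen's inequality and the first fact now give
\begin{equation}\label{eq:cov}
\E[d_i^2]\ge u_i^2\,m_i(1-m_i),
\qquad
\E[d_id_k]=-u_iu_k\,m_im_k\quad(i\ne k).
\end{equation}
The numbers $u_i$ may have different signs. This is how reuse produces positive correlation.

\medskip\noindent\emph{Step 3: Bounding the cross terms.}
Let $X:=\sum_{i\ne k}\E[d_id_k]$. Using \eqref{eq:cov}, the inequality $|u_iu_k|\le(u_i^2+u_k^2)/2$, and $\sum_km_k\le1$, we obtain
\[
X\le\sum_iu_i^2\,m_i\sum_{k\ne i}m_k\le\sum_iu_i^2\,m_i(1-m_i)\le\sum_i\E[d_i^2].
\]
This proves \eqref{eq:oneround} with $C=2$.

Now suppose that $\bar w\le1/2$. Since $m_i\le\sum_{j\in J_t}p_jw_{i,j}\le\bar w$, we also have
\[
X=\sum_iu_i^2m_i^2-\Bigl(\sum_iu_im_i\Bigr)^2
\le\frac{\bar w}{1-\bar w}\sum_iu_i^2\,m_i(1-m_i)
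\le\frac{\bar w}{1-\bar w}\sum_i\E[d_i^2].
\]
This proves \eqref{eq:oneround} with $C=1/(1-\bar w)$. Taking expectations and summing over $t$ in \eqref{eq:orth} gives the lemma. \qed

\section{Poisson Arrivals and Memoryless Durations}\label{sec:special}

In two settings we can compare the whole distribution of $S_j(\theta)$ with the independent case. One algorithm then suffices for edges of every size.

\specialthm*

Throughout this section, $\alpha=0.846$ and $b=\alpha z$. The value of $\alpha$ is chosen so that $e^{2\alpha-1}\le2$.

\subsection{A Poisson Bound for Independent Resources}

Write $X\cx X'$ if $\E[f(X)]\le\E[f(X')]$ for every convex $f$ for which the expectations exist. We need two standard properties of this order.

\begin{fact}[{\cite[Section 3.A]{SS07}}]\label{fact:cx}
If $X$ and $X'$ have the same finite mean and $\E[(k-X)^+]\le\E[(k-X')^+]$ for all real $k$, then $X\cx X'$. If $(X_i)$ and $(X_i')$ are finite families of independent variables and $X_i\cx X_i'$ for all $i$, then $\sum_iX_i\cx\sum_iX_i'$.
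\end{fact}

In \cite{AAPS24}, a weighted Poisson count is dominated in this order by a Poisson variable with larger jumps. Here the counts are Bernoulli, and the slack \eqref{eq:slack} lets us use jumps of size $1/2$, even though some weights exceed $1/2$.

\begin{lemma}\label{lem:poisson}
Let $j\in J_t$, and let $\widetilde Y_1,\dots,\widetilde Y_n$ be independent Bernoulli variables with means $q_{i,t}$. For every $H\subseteq[n]$,
\[
\E\Bigl[\min\Bigl(1,\sum_{i\in H}w_{i,j}\widetilde Y_i\Bigr)\Bigr]\ge0.66\sum_{i\in H}z_{i,j}.
\]
\end{lemma}
\begin{proof}
Fix $i$ and drop the subscripts. The variables $X=w\widetilde Y$ and $P=\frac12\Pois(2\alpha z)$ both have mean $\alpha z$. By \eqref{eq:slack} and the inequality $u\le e^{u-1}$ at $u=2\alpha(1-z)$,
\[
\Pr[\widetilde Y=0]\le\alpha(1-z)\le\tfrac12e^{2\alpha-1}e^{-2\alpha z}\le\Pr[P=0].
\]
For $0\le k\le w$, it follows that $\E[(k-X)^+]=k\Pr[\widetilde Y=0]\le\E[(k-P)^+]$. For $k>w$, we have $\E[(k-X)^+]=k-\alpha z\le\E[(k-P)^+]$. For $k<0$, both sides vanish. Hence $X\cx P$.

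Let $\sigma=\sum_{i\in H}z_{i,j}\le1$. By Fact~\ref{fact:cx} and the concavity of $\min(1,\cdot)$, the expectation in the lemma is at least
\[
h(\sigma):=\E\bigl[\min\bigl(1,\tfrac12\Pois(2\alpha\sigma)\bigr)\bigr]=1-e^{-2\alpha\sigma}(1+\alpha\sigma).
\]
We have $h(0)=0$ and $h''(\sigma)=-4\alpha^3\sigma e^{-2\alpha\sigma}\le0$, so $h(\sigma)\ge\sigma h(1)$. Finally, $e^{-1.692}<0.18416$ gives $h(1)=1-1.846\,e^{-1.692}>0.66$.
\end{proof}

\subsection{Reduction to Independent Resources}

When arrivals are rare, a small change to Algorithm~\ref{alg:excl} makes the resources exactly independent.

\begin{proof}[Proof of Theorem~\ref{thm:special}(a)]
In round $t$, compute \eqref{eq:m} and consider the following experiment. Independently, each free resource $i$ draws at most one label. For each $j\in J_t$, the label is $(j,\text{claim})$ with probability $p_jm_{i,j}$, and $(j,\text{dummy})$ with probability $p_j(w_{i,j}-m_{i,j})$. Let $E_{i,j}$ be the event that $i$ is the least-index resource holding a claim and that its label is $(j,\text{claim})$. Then
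\[
\Pr[E_{i,j}]=p_j\,m_{i,j}\,\pi_i,
\qquad\text{where }\pi_i:=\prod_{k<i}(1-m_k)\ge1-\sum_km_k\ge1-\delta .
\]

The policy realizes this experiment as follows. If type $j$ arrives, it matches $i$ with probability $m_{i,j}\pi_i$. It then samples the labels conditioned on $E_{i,j}$ if this match was made, and conditioned on the absence of claims if no match was made. Both conditional laws are product distributions and are easy to sample. Every labelled resource other than the matched one receives a dummy booking for the type on its label.

Each match has the same probability as the corresponding event $E_{i,j}$. So, given $\cF_t$, the labels have exactly the law of the experiment. The policy is thus faithful, and its bookings are independent given $\cF_t$. By Lemma~\ref{lem:faithful}, the variables $Y_{1,t},\dots,Y_{n,t}$ are independent. An arriving request of type $j$ is matched into $H_j(\theta)$ with probability at least $(1-\delta)\,\E[\min(1,S_j(\theta))]$. Lemma~\ref{lem:poisson}, Observation~\ref{obs:integrate}, and Claim~\ref{clm:lp} give the result.
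\end{proof}

With memoryless durations, a booking never makes a resource more likely to be free later. In that case the correlations created by Algorithm~\ref{alg:excl} can only help. The next lemma is proved in Appendix~\ref{app:memoryless}.

\begin{restatable}{lemma}{memlemma}\label{lem:memoryless}
Suppose that durations are memoryless. Let $\widetilde Y_1,\dots,\widetilde Y_n$ be independent Bernoulli variables with means $q_{i,\tau}$. Under Algorithm~\ref{alg:excl}, for all $c_1,\dots,c_n\ge0$,
\[
\E\Bigl[\min\Bigl(1,\sum_ic_iY_{i,\tau}\Bigr)\Bigr]\ge\E\Bigl[\min\Bigl(1,\sum_ic_i\widetilde Y_i\Bigr)\Bigr].
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:special}(b)]
Run Algorithm~\ref{alg:excl}. By \eqref{eq:prefix} and Lemmas~\ref{lem:memoryless} and~\ref{lem:poisson}, the hypothesis of Observation~\ref{obs:integrate} holds with $\varphi\equiv0.66$. Now apply Claim~\ref{clm:lp}.
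\end{proof}

\section{Conclusion}

Reusable resources admit philosopher inequalities above $1/2$ in general. The ratio exceeds $1-1/e$ for Bernoulli arrivals, for memoryless durations, and in the Poisson limit. Negative dependence fails in this problem, but preserving the law of each resource keeps the total effect of correlations bounded over an arbitrary horizon. We do not claim that our constants are optimal. The main question left open is whether $1-1/e$ can be exceeded when durations are arbitrary and a round may contain several likely types.

\appendix

\section{Informative Examples}

\begin{exm}[Independent rounding]\label{ex:independent}
There is one round, whose request arrives surely and has reward $1$ on each of $n$ resources. The solution $z_{i,j}=1/n$ is optimal, and $\opton=1$. On this solution Algorithm~\ref{alg:ind} earns $1-(1-1/n)^n$, which tends to $1-1/e$.
\end{exm}

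\begin{exm}[Positive correlation]\label{ex:positive}
There are two resources, and a request arrives surely in each of the first two rounds. The first request has $z=1/2$ on both resources. It lasts two rounds on resource $1$ and forever on resource $2$. The second request has $z=1/2$ on resource $1$ only, and lasts forever. This solution is feasible for \eqref{LP}.

Run Algorithm~\ref{alg:excl} with $\alpha=1$ and $b=z$. If the first request goes to resource $1$, then both resources are free in round $3$. If it goes to resource $2$, then resource $1$ takes the second request, and neither is free in round $3$. Thus $Y_{1,3}=Y_{2,3}$ and
\[
\Var(Y_{1,3}+Y_{2,3})=1=2\bigl(\Var(Y_{1,3})+\Var(Y_{2,3})\bigr).
\]
The factor $2$ in Lemma~\ref{lem:variance} is therefore tight. Scaling does not restore negative dependence. With $b=\alpha z$, each resource is unavailable in round $3$ with probability $x=\alpha/2$, and both are unavailable with probability $x^2/(1-x)>x^2$.
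\end{exm}

\section{Deferred Proofs}

\subsection{Proof of Claim~\ref{clm:calc}}\label{app:calc}

\calcclaim*
\begin{proof}
Here $\ell(z)=(1+4z)/5$ and $B=\beta-\frac34v-\frac12(\beta-\frac12)^2$. The two expressions in the definition of $\beta$ agree at $z=1/8$.

\medskip\noindent\emph{Case 1: $z\le1/8$.}
We have $\beta=4/5$ and $v=\frac{64}{25}\cdot\frac{z(1-z)}{1+4z}$, so
\[
B(z)=0.755-1.92\,\frac{z(1-z)}{1+4z}.
\]
After multiplying by $1+4z$, the desired inequality becomes
\[
7.072\,z^2-0.556\,z+0.019\ge0 .
\]
This holds because the discriminant, $0.309136-0.537472$, is negative.

\medskip\noindent\emph{Case 2: $z\ge1/8$.}
Now
\[
\beta=\frac{1+4z}{15z},\qquad
\frac34v=\frac{(1+4z)(1-z)}{75z},\qquad
\frac12\Bigl(\beta-\frac12\Bigr)^2=\frac{(2-7z)^2}{1800z^2}.
\]
Hence $1800\,B(z)=359+124/z-4/z^2+96z$. The desired inequality becomes
\[
g(z):=\frac{124}{z}-\frac4{z^2}+2414.4\,z\ \ge\ 965.8 .
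\]
If $z\ge1/6$, then $4/z^2\le24/z$, and AM--GM gives
\[
g(z)\ge\frac{100}{z}+2414.4\,z\ge2\sqrt{241440}>982 .
\]
If $1/8\le z\le1/6$, put $u=1/z\in[6,8]$. Then $124u-4u^2=192+68u+4(u-6)(8-u)\ge192+68u$, and
\[
g(z)\ge192+\frac{68}{z}+2414.4\,z\ge192+2\sqrt{164179.2}>1002 . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:memoryless}}\label{app:memoryless}

\memlemma*
\begin{proof}
A resource that is already booked, or is booked in round $t$, is free in round $t+1$ with probability $\mu_i$. This is independent of the age of the booking and of the other resources. The algorithm uses the past only through $Y_t=(Y_{i,t})_i$. So $Y_t$ is a Markov chain on $\{0,1\}^n$; call its kernels $K_t$.

By faithfulness, coordinate $i$ moves from $0$ to $1$ with probability $\mu_i$, and stays at $1$ with probability
\[
\nu_{i,t}:=1-(1-\mu_i)\sum_{j\in J_t}p_jw_{i,j}\ \ge\ \mu_i .
\]
Let $\widetilde K_t$ be the product of these $n$ two-state kernels. Started from the all-ones vector, the product chain has the law of $(\widetilde Y_i)_i$ in round $\tau$.

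A function $f$ on $\{0,1\}^n$ is supermodular exactly when its multilinear extension $F$ satisfies $\partial_i\partial_kF\ge0$ on $[0,1]^n$ for all $i\ne k$. We show that every supermodular $f$ has the following two properties.

\medskip\noindent\emph{(i) $\widetilde K_tf$ is supermodular.}
Its multilinear extension is $F$ composed with the coordinatewise maps $x_i\mapsto\mu_i+(\nu_{i,t}-\mu_i)x_i$. These maps are affine and nondecreasing, so the mixed derivatives remain nonnegative.

\medskip\noindent\emph{(ii) $K_tf\le\widetilde K_tf$ pointwise.}
Fix the current state $Y$. Let $\lambda_i\ge\mu_i$ be the probability that $i$ is free in the next round, given that it is not matched in this one. Set $\lambda_i=\mu_i$ if $m_i=1$. For $Z\subseteq[n]$, let $\phi(Z)$ be the value of $F$ at the point with coordinates $\mu_i$ for $i\in Z$ and $\lambda_i$ for $i\notin Z$. The second differences of $\phi$ have the form $(\lambda_i-\mu_i)(\lambda_k-\mu_k)\,\partial_i\partial_kF\ge0$. Thus $\phi$ is supermodular, and
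\begin{equation}\label{eq:super}
\phi(Z)\ge\phi(\emptyset)+\sum_{i\in Z}\bigl(\phi(\{i\})-\phi(\emptyset)\bigr).
\end{equation}
Given which resource is matched, if any, the coordinates move independently. Therefore
\[
K_tf(Y)=\phi(\emptyset)+\sum_im_i\bigl(\phi(\{i\})-\phi(\emptyset)\bigr).
\]
On the other hand, coordinate $i$ is next equal to $1$ with probability $m_i\mu_i+(1-m_i)\lambda_i$ under both kernels. By multilinearity, $\widetilde K_tf(Y)=\E[\phi(Z)]$, where $Z$ contains each $i$ independently with probability $m_i$. Taking expectations in \eqref{eq:super} proves (ii).

\medskip
Backward induction using (i) and (ii) gives $K_1\cdots K_{\tau-1}f\le\widetilde K_1\cdots\widetilde K_{\tau-1}f$. Apply this to $f(Y)=-\min(1,\sum_ic_iY_i)$. This function is supermodular because it is a convex function of a linear form with nonnegative coefficients.
\end{proof}

\section{Extensions and Limits}\label{app:ext}

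\paragraph{Interval scheduling on unrelated machines.}
In this offline problem, job $j$ has a fixed start time $s_j$. On machine $i$ it occupies $[s_j,s_j+L_{i,j})$, where $L_{i,j}>0$, and earns $r_{i,j}\ge0$. We seek a most profitable assignment of some of the jobs with no overlap on any machine. Up to reversing time, this contains the problems studied in \cite{AS87,SV05,HIMS22}. The single-machine problem is polynomially solvable, so the separable assignment framework of \cite{FGMS11} gives a ratio of $1-1/e$.

\begin{cor}\label{cor:interval}
Weighted interval scheduling on unrelated machines has a randomized polynomial-time $0.645$-approximation.
\end{cor}
\begin{proof}
Sort the jobs by start time, and let job $j$ arrive surely in round $j$. Its duration on machine $i$ is the least $d\ge1$ with $s_{j+d}\ge s_j+L_{i,j}$, or $\infty$ if there is no such $d$. The feasible sequences of matches are exactly the feasible schedules. Since the instance is deterministic, $\opton$ is the optimal profit. Apply Theorem~\ref{thm:main}.
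\end{proof}

\paragraph{Resources that relocate.}
Our model assumes that a resource comes back unchanged, and some such assumption is necessary. Suppose that a match could move the resource to a new location, and that rewards depended on the location. Consider an instance of Max $k$-Coverage, and take $k$ resources at a depot from which they earn nothing. All requests arrive surely and last one round.

First, for every resource and every set, a zero-reward request offers to move that resource to a location representing the set. Then one request arrives for each element. It moves nothing, and pays $1$ if it is served from a set that contains the element. The optimal reward equals the maximum coverage. Feige \cite{Fei98} proved that approximating this value within $1-1/e+\varepsilon$ is NP-hard for every constant $\varepsilon>0$. Hence Theorem~\ref{thm:main} does not extend to relocating resources unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

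\end{document}
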